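\documentclass[11pt]{article}
\usepackage{algorithm,algpseudocode,amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tv}[2]{\|#1-#2\|_{TV}}
\newcommand{\coin}{\textsc{HiddenCoin}}
\newcommand{\psim}{\textsc{PanSim}}

\title{Multi-Pass Pan-Privacy Matches Central Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pan-private} algorithm reads its data one element at a time and must remain differentially private even if an intruder copies its memory at some moment. With one pass over the data, this requirement is expensive. Uniformity testing over $[k]$ takes $\Theta(k^{2/3})$ samples instead of $\Theta(\sqrt k)$, and selection and parity learning take exponentially more samples than under central privacy. We show that these costs come from reading the data only once.

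First, \emph{every} $\eps$-differentially private mechanism with a finite output set $\Y$ can be simulated, on the same data, by an $(\eps+\eta)$-pan-private algorithm making $O(\log|\Y|/\eta^2)$ passes. Next, for statistical tasks, \emph{two} passes already make pure pan-privacy polynomially equivalent to pure central privacy. For constant $\eps$, two passes solve every testing problem with the non-private sample complexity, up to a constant factor. Finally, we prove a matching lower bound for one-bit outputs: simulating all $\eps$-private mechanisms with $2\eps$-pan-privacy takes $\Theta(1/\eps^2)$ passes.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The accuracy available under differential privacy~\cite{DMNS06} depends on whom the users trust. In the \emph{central} model, an operator stores all of the raw data and only its output must be private. This permits the most accurate algorithms, but a single breach of the operator's storage exposes every user. In the \emph{local} model~\cite{KLNRS11}, users randomize everything that they send. Breaches are then harmless, but accuracy is much worse.

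\emph{Pan-privacy}~\cite{DNPRY10} asks for protection against the breach alone. The operator may look at each element as it arrives, but what it stores must be differentially private, even to an intruder who later sees the output. Amin, Joseph, and Mao~\cite{AJM20} asked how much accuracy this protection costs. They showed that uniformity testing requires polynomially more samples under pure pan-privacy than under central privacy. Cheu and Ullman~\cite{CU21} then proved exponential gaps for selection and for learning parities, and concluded that the model has no analogue of the exponential mechanism. These results suggest that an operator who never stores raw data must give up much of the power of the central model.

Both works assume that each element is read once. However, users often keep their data on their own devices and can be contacted again, as they are in fully interactive local protocols~\cite{JMNR19}. For a pan-private operator, this means making several passes over the stream. The privacy requirement is unchanged: the operator's memory must be private at every moment. We show that this operator can do everything that a central operator can.

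\subsection{Contributions}
\begin{enumerate}
\item We convert any $(\eps,\delta)$-differentially private mechanism with output set $\Y$ into an $(\eps+\eta,e^\eta\delta)$-pan-private algorithm on the same data. It makes $O(\log(|\Y|/\beta)/\eta^2)$ passes, and on every input its output is within total variation distance $\beta$ of the mechanism's. Pure mechanisms can be simulated exactly. With exponentially many passes, we can also tolerate any fixed number of intrusions (Section~\ref{sec:sim}).
\item We show that two passes suffice for statistical tasks. For constant privacy and error parameters, a pure central algorithm on $n$ samples yields a two-pass pure pan-private algorithm on $O(n^3)$ samples. Any test on $n$ samples, private or not, yields a two-pass $\eps$-pan-private test on $O(n/\eps^2)$ samples. We also give efficient multi-pass algorithms for uniformity testing and parity learning (Section~\ref{sec:two}).
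\item We exhibit an $\eps$-private mechanism with a one-bit output for which every $O(\eps)$-pan-private simulation needs $\Omega(1/\eps^2)$ passes. This matches the first result (Section~\ref{sec:lb}).
\end{enumerate}

The algorithms rest on one idea. The operator stores a table of random signs, exactly one of which is slightly biased. In one pass it moves the biased entry to an address equal to the entire dataset. The table stays nearly uniform, so neither the operator nor an intruder can locate that address. The operator can nonetheless multiply the entry at \emph{every} address $u$ by $f(u)$, for any function $f$. A second pass moves the biased entry back to a known place, where it gives a noisy value of $f$ on the data.

We note three limitations. First, our general transformations are information-theoretic and use exponential time and memory, although Section~\ref{sec:efficient} shows how to reduce the memory. Second, our lower bound concerns pure privacy with small $\eps$, and we do not know the optimal dependence of the number of passes on $|\Y|$ and $\beta$. Third, we do not claim that the cubic overhead for two passes is optimal.

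\subsection{Related Work}
Dwork et al.~\cite{DNPRY10} and Mir et al.~\cite{MMNW11} developed pan-private algorithms and lower bounds for counting problems. Besides their bounds for uniformity testing, Amin et al.~\cite{AJM20} proved that, with one pass, pure pan-privacy against two intrusions is equivalent to sequentially interactive local privacy. Lower bounds for one-pass pan-privacy transfer to the robust shuffle model~\cite{BCJM21,CU21}. Figure~\ref{fig:comp} compares the one-pass bounds with our results.

The closest previous model with several passes is that of Cyffers and Bellet~\cite{CB22}, in which a token circles a ring of users repeatedly. They relate it to pan-privacy and use it for sums and histograms. We know of no earlier general simulation or pass lower bound for pan-privacy. General simulations are known for the shuffle model, with two rounds and an honest majority~\cite{BHNS20} or with one round~\cite{BEGI25}. These do not give pan-private algorithms, since the reduction of~\cite{BCJM21} needs a one-round protocol that stays private when many users drop out.

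Several of our tools come from \emph{catalytic computation}~\cite{BCKLS14}, which studies computing with memory that is already full. Lemma~\ref{lem:coin} is a randomized version of Potechin's read-twice branching program for an arbitrary function~\cite{P17}. Lemma~\ref{lem:poly} uses the interpolation method of Cook and Mertz~\cite{CM24} in Goldreich's form~\cite{G24}, which is related to instance hiding~\cite{BF90}. Our uniformity tester counts collisions in two passes, as the catalytic streaming algorithms of~\cite{BCCPV26,KKK26} do for the second frequency moment. The goal of those works is to save space. We use their reversibility to keep a state close to uniform.

Our simulator takes a Bayesian view of a transcript, in the spirit of~\cite{JMNR19}. The proof of Theorem~\ref{thm:tasks} uses correlated sampling to make a private algorithm replicable, following~\cite{GKM21,BGH23}. The hard distribution in our lower bound is ``bounded independence plus noise''~\cite{HLV18}. Our analysis of it uses privacy in place of bounds on the memory.

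\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Uniformity over $[k]$ & Selection among $d$ & Agnostic $d$-bit parity\\ \hline
Central & $\Theta(\sqrt k)$~\cite{ASZ18} & $O(\log d)$~\cite{MT07} & $O(d)$~\cite{KLNRS11}\\ \hline
Pan, one pass & $\Theta(k^{2/3})$~\cite{AJM20} & $\Omega(\sqrt d)$~\cite{CU21} & $\Omega(2^{d/2})$~\cite{CU21}\\ \hline
Pan, two passes & $\Theta(\sqrt k)$ & $O(\log^3 d)$ & $O(d^3)$\\ \hline
Pan, $O(\log|\Y|)$ passes & $\Theta(\sqrt k)$ & $O(\log d)$ & $O(d)$\\ \hline
\end{tabular}
\caption{Sample complexity under pure privacy, for constant privacy and accuracy parameters. The last two rows are from this work.}
\label{fig:comp}
\end{figure}

\section{Preliminaries}
The data universe $\X$ and output set $\Y$ are finite and have at least two elements. We write $a\in e^{\pm c}b$ to mean $e^{-c}b\le a\le e^cb$. A \emph{sign} is a random variable in $\{\pm1\}$, so its distribution is determined by its mean.

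\subsection{Central Differential Privacy}
Two streams $x,x'\in\X^n$ are \emph{neighbors} if they differ in one position. For a randomized mechanism $M$, we write $M(x)$ for its output distribution and $M(y\mid x)$ for the probability of output $y$.

\begin{definition}[\cite{DMNS06}]
$M$ is \emph{$(\eps,\delta)$-differentially private} if $\P[M(x)\in E]\le e^\eps\,\P[M(x')\in E]+\delta$ for all neighbors $x,x'$ and all events $E$. When $\delta=0$ the guarantee is \emph{pure}, and we omit $\delta$.
\end{definition}

\subsection{Multi-Pass Pan-privacy}
\begin{definition}
\label{def:pan}
A \emph{$p$-pass algorithm} draws an initial state $S_0$ independently of the stream. At step $t=1,\dots,pn$, it reads the element $x_i$ with $i\equiv t\pmod n$ and draws $S_t$ from a distribution determined by $t$, $S_{t-1}$, and $x_i$. Its output $O$ is a randomized function of $S_{pn}$.

The algorithm is \emph{$(\eps,\delta)$-pan-private against $c$ intrusions} if, for all times $t_1,\dots,t_c$, the tuple $(S_{t_1},\dots,S_{t_c},O)$ is an $(\eps,\delta)$-differentially private function of $x$. Unless stated otherwise, $c=1$.
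\end{definition}

For $p=1$ this is the definition used in~\cite{AJM20,CU21}. As in those works, each step is atomic. The algorithm has no secret storage: any randomness that it wants to reuse is part of the state that the intruder sees. An operation that does not read the stream is treated as part of the next step.

\section{Pan-privacy and Central Privacy}
\label{sec:sim}
We first show how to obtain one noisy bit of an arbitrary function in two passes. We then assemble such bits into the output of an arbitrary mechanism. Throughout, $\lambda\in(0,1]$ is a parameter and $\theta=\tanh(\lambda/2)$. Thus $\frac{1+\theta}{1-\theta}=e^\lambda$, and a sign with mean $\theta s$, for $s\in\{\pm1\}$, takes value $z$ with probability proportional to $e^{\lambda zs/2}$.

\subsection{Warmup: \coin}
\begin{definition}
\label{def:hidden}
A multi-pass algorithm that outputs a sign is a \emph{$\lambda$-hidden coin} if for each $t$ there is a distribution $U_t$ such that, on every stream, $S_t$ has density in $[1-\theta,1+\theta]$ with respect to $U_t$.
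\end{definition}

This definition constrains each state on its own. It says nothing about a state together with the output, so the algorithms that use hidden coins must supply that guarantee.

Identify $\X$ with a cyclic group, and let $x_ie_i\in\X^n$ be the vector with $x_i$ in position $i$ and zeros elsewhere. The state of \coin{} is a table $T\colon\X^n\to\{\pm1\}$.

\begin{algorithm}[h]
\caption{\coin}
\begin{algorithmic}
\Require function $f\colon\X^n\to[-1,1]$, parameter $\lambda$
\State Draw independent signs $T(u)$, with mean $\theta$ for $u=0$ and mean $0$ otherwise
\State \textbf{Pass 1:} on reading $x_i$, replace $T$ by the table $u\mapsto T(u-x_ie_i)$
\State Multiply each entry $T(u)$ by an independent sign with mean $f(u)$
\State \textbf{Pass 2:} on reading $x_i$, replace $T$ by the table $u\mapsto T(u+x_ie_i)$
\State Output $T(0)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
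\label{lem:coin}
\coin{} is a two-pass $\lambda$-hidden coin whose output has mean $\theta f(x)$.
\end{lemma}
\begin{proof}
Fix $x$. At all times the entries of $T$ are independent, and all but one of them are uniform. The first pass moves the exceptional entry from address $0$ to address $x$. The multiplication changes its mean from $\theta$ to $\theta f(x)$ and leaves the other entries uniform. The second pass returns it to address $0$. Its mean is always in $[-\theta,\theta]$, so $T$ always has density in $[1-\theta,1+\theta]$ with respect to the uniform distribution.
\end{proof}

To recover an element of $\Y$ from noisy bits, we use a random code $h=(h_1,\dots,h_R)$, where the $h_r\colon\Y\to\{\pm1\}$ are independent uniformly random functions. Given $z\in\{\pm1\}^R$, the decoder outputs $y$ with probability
$$\Dec(y\mid h,z)\ \propto\ \exp\Big(\frac\lambda2\sum_{r=1}^R z_rh_r(y)\Big).$$
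Flipping one $z_r$ changes each weight, and their sum, by a factor in $e^{\pm\lambda}$. Hence $\Dec$ is $2\lambda$-differentially private in $z$. Its accuracy is a standard calculation, which appears in Appendix~\ref{app:dec}.

\begin{lemma}
\label{lem:dec}
Let $y_1,\dots,y_R\in\Y$ be independent of each other and of $h$, and suppose that each equals $y^*$ with probability at least $7/8$. Given these and $h$, let the $z_r$ be independent signs with means $\theta h_r(y_r)$. Then $\Dec$ outputs $y^*$ except with probability at most $(|\Y|-1)e^{-R\lambda^2/80}$.
\end{lemma}

\subsection{Universal simulator: \psim}
We would like to draw $Y\sim M(x)$ and use hidden coins to learn noisy versions of $h_1(Y),\dots,h_R(Y)$. There are two obstacles. First, fixing $Y$ across the rounds would require storing the randomness of $M$, and $M$ need not be private given its randomness. Second, accounting for $R$ coins by composition would exceed the privacy budget.

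\psim{} avoids both obstacles by never drawing $Y$. It draws each bit from the conditional distribution that it \emph{would} have, given the earlier bits, if $Y$ had been drawn. The whole sequence of bits is then distributed as a post-processing of $M(x)$, however long it is. The intruder additionally sees the table of only one coin.

\begin{algorithm}[h]
\caption{\psim}
\begin{algorithmic}
\Require mechanism $M\colon\X^n\to\Y$, parameters $\eta,\beta$
\State Set $\lambda\gets\eta/10$ and $R\gets\lceil80\ln(|\Y|/\beta)/\lambda^2\rceil$
\State Draw and store the code $h=(h_1,\dots,h_R)$
\For{$r=1,\dots,R$}
\State For $u\in\X^n$, let $f_r(u)$ be the mean of $h_r(y)$ when $y$ has probability
\State \qquad proportional to $M(y\mid u)\exp\big(\frac\lambda2\sum_{j<r}z_jh_j(y)\big)$
\State Run \coin$(f_r,\lambda)$, store its output $z_r$, and erase its table
\EndFor
\State Output a sample from $\Dec(\cdot\mid h,z)$
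\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:sim}
Let $M\colon\X^n\to\Y$ be $(\eps,\delta)$-differentially private, and let $\eta,\beta\in(0,1/2]$. Then \psim{} is $(\eps+\eta,e^\eta\delta)$-pan-private and makes $O(\log(|\Y|/\beta)/\eta^2)$ passes. On every stream $x$, its output distribution is
$$(1-\beta')\,M(x)+\beta'\,\mathrm{Uniform}(\Y),$$
where $\beta'\in[0,\beta]$ depends only on $|\Y|$, $\eta$, and $\beta$.
\end{theorem}
\begin{proof}
The function $f_r$ is determined by $h$ and $z_{<r}$, which are in the state, so \psim{} is a valid $2R$-pass algorithm.

Consider the following \emph{ideal experiment}. Draw $Y\sim M(x)$ and $h$ independently. Draw independent signs $z_r$ with means $\theta h_r(Y)$, and then draw $O\sim\Dec(\cdot\mid h,z)$. By Bayes' rule, the posterior of $Y$ given $(h,z_{<r})$ is the distribution that defines $f_r(x)$. Therefore $\E[z_r\mid h,z_{<r}]=\theta f_r(x)$. By Lemma~\ref{lem:coin} and induction on $r$, the triple $(h,z,O)$ has the same distribution in \psim{} as in the ideal experiment. In particular, it is a post-processing of $M(x)$ and is $(\eps,\delta)$-differentially private.

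\underline{Accuracy}: The channel from $Y$ to $O$ is invariant under permutations of $\Y$. Its error probability $e_0$ is thus the same for every input, and its errors are uniform over the other $|\Y|-1$ values. This gives the stated form with $\beta'=e_0|\Y|/(|\Y|-1)$. Lemma~\ref{lem:dec} gives $\beta'\le|\Y|e^{-R\lambda^2/80}\le\beta$.

\underline{Privacy}: An intruder in round $r$ sees the history $\pi=(h,z_{<r})$, the current table $T$, and the output $O$. The difficulty is that $T$ is correlated with $z_r$ in a way that depends strongly on $x$. We show that $z_r$ has little effect on $O$.

For $s\in\{\pm1\}$, let $Q_x(o\mid\pi,s)=\P_x[O=o\mid\pi,z_r=s]$. In the ideal experiment,
$$Q_x(o\mid\pi,s)=\sum_y\P_x[Y=y\mid\pi,z_r=s]\sum_{z_{>r}}\P[z_{>r}\mid h,Y=y]\;\Dec(o\mid h,z_{<r},s,z_{>r}).$$
Flipping $s$ changes the posterior probability of $y$ by a factor in $e^{\pm2\lambda}$. It changes the decoder's probability by a factor in $e^{\pm2\lambda}$, and it does not change the middle factor. Hence
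$$Q_x(o\mid\pi,1)\in e^{\pm4\lambda}\,Q_x(o\mid\pi,-1).$$
The table is erased at the end of the round, so $O$ is independent of $T$ given $(\pi,z_r)$. It follows that $\P_x[O=o\mid\pi,T]$ and $\P_x[O=o\mid\pi]$ are both convex combinations of these two values. They are therefore within a factor $e^{4\lambda}$ of each other. Lemma~\ref{lem:coin} also gives $\P_x[T\mid\pi]\in e^{\pm\lambda}U(T)$, where $U$ is uniform. Multiplying,
\begin{equation}
\label{eq:view}
\P_x[\pi,T,o]\in e^{\pm5\lambda}\;\P_x[\pi,o]\;U(T).
\end{equation}
The distribution $\P_x[\pi,o]\,U(T)$ is an $(\eps,\delta)$-differentially private function of $x$. Applying (\ref{eq:view}) to each of two neighbors $x,x'$ shows that every event $E$ in the intruder's view satisfies
$$\P_x[E]\le e^{\eps+10\lambda}\,\P_{x'}[E]+e^{5\lambda}\delta.$$
The claim follows from $\lambda=\eta/10$.
\end{proof}

Because the simulation error has a known form, we can cancel it for pure mechanisms.

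\begin{corollary}
Let $M$ be $\eps$-differentially private, let $\gamma$ be the smallest nonzero value of $M(y\mid x)$, and let $\eta\in(0,1/2]$. There is an $(\eps+\eta)$-pan-private algorithm that makes $O(\log(1/(\eta\gamma))/\eta^2)$ passes and has output distribution exactly $M(x)$ on every stream $x$.
\end{corollary}
\begin{proof}
Delete the outputs that never occur. By pure privacy, $M(y\mid x)\ge\gamma$ for all remaining $y$ and all $x$, so $|\Y|\le1/\gamma$. If only one output remains, there is nothing to prove. Otherwise take $\beta'$ from Theorem~\ref{thm:sim} with parameters $\eta/2$ and $\beta=\eta\gamma/4$, and define
$$\widetilde M(y\mid x)=\frac{M(y\mid x)-\beta'/|\Y|}{1-\beta'}.$$
The subtracted term is at most $\frac\eta4M(y\mid x)$. Thus $\widetilde M$ is a valid mechanism, and its probability ratios on neighbors are at most $e^\eps/(1-\eta/4)\le e^{\eps+\eta/2}$. Run \psim{} on $\widetilde M$ with these parameters.
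\end{proof}

\subsection{Multiple intrusions}
With one pass, a second intrusion reduces pure pan-privacy to local privacy~\cite{AJM20}. This also fails with many passes. For example, the next theorem allows summing $n$ bits to error $O(1/\eps)$, while even interactive local protocols have error $\Omega(\sqrt n)$ for constant $\eps$~\cite{CSS12}.

\begin{theorem}
\label{thm:multi}
Let $M,\eta,\beta$ be as in Theorem~\ref{thm:sim}, and let $c\ge1$. There is an algorithm that is $(\eps+\eta,\delta)$-pan-private against $c$ intrusions, makes $O\big((8c|\X|/\eta)^{2n}\log(|\Y|/\beta)\big)$ passes, and on every $x$ has output within total variation distance $\beta$ of $M(x)$.
\end{theorem}
\begin{proof}
Let $\kappa=\eta/(2c)$ and $\rho=\kappa/(2|\X|)$. Form a noisy copy $\tilde x$ of $x$ by keeping each element with probability $\rho$ and otherwise replacing it with a uniform element. Changing one element of $x$ changes the probability of any $\tilde x$ by a factor of at most $1+\rho|\X|/(1-\rho)\le e^\kappa$.

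On one coordinate, the noise acts on functions as $\rho I+(1-\rho)A$, where $A$ averages over $\X$. Its inverse $(I-(1-\rho)A)/\rho$ increases the supremum norm by a factor of at most $2/\rho$. Set $\theta=(\rho/2)^n$. Then each $f\colon\X^n\to[-1,1]$ has a function $g$ with $|g|\le1/\theta$ and $\E[g(\tilde x)]=f(x)$ for all $x$.

Run \psim{} with the $\lambda$ corresponding to this $\theta$, and with $R$ defined from $\lambda$ as before. Replace \coin{} in round $r$ by the following: collect a fresh copy $\tilde x^r$ in one pass, draw $z_r$ with mean $\theta g_r(\tilde x^r)$, where $g_r$ corresponds to $f_r$, and erase $\tilde x^r$. Again $(h,z,O)$ is distributed as in the ideal experiment. This proves accuracy and shows that $(h,z,O)$ is $(\eps,\delta)$-differentially private. The number of passes follows from $\lambda\ge2\theta$.

The intruder's view is a function of $(h,z,O)$ and at most $c$ of the copies. Given $(h,z,O)$, the copies are independent, and $\tilde x^r$ has probability proportional to $\P_x[\tilde x^r]\,\P[z_r\mid\tilde x^r,h,z_{<r}]$. Only the first factor depends on $x$, so this conditional distribution is $2\kappa$-differentially private. Adaptive composition gives $(\eps+2c\kappa,\delta)$-privacy.
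\end{proof}

\section{Two Passes}
\label{sec:two}
We return to a single intrusion and suppose that the stream consists of i.i.d.\ samples from an unknown distribution $P$. We can now trade passes for samples by giving each coin its own block of the stream and running all of the coins at once.

\begin{lemma}
\label{lem:blocks}
Split the stream into disjoint blocks and run an independent $p$-pass $\lambda$-hidden coin on each. Output an $\eps_1$-differentially private function of the resulting signs. This is a $p$-pass $(\lambda+\eps_1)$-pan-private algorithm. The same holds if the coins and the output function depend on shared randomness that is independent of the data and kept in the state.
\end{lemma}
\begin{proof}
Condition on the shared randomness, and fix a time and two neighbors that differ in block $r$. The states of the coins are independent. Only the state of coin $r$ has a different distribution under the two streams, and its density ratio is at most $\frac{1+\theta}{1-\theta}=e^\lambda$. Given all of the states, the signs are independent, and only the distribution of sign $r$ differs. The conditional probability of any output event thus changes by a factor of at most $e^{\eps_1}$.
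\end{proof}

\subsection{Testing}
\begin{theorem}
\label{thm:test}
Let $g\colon\X^b\to\Y$ be any randomized algorithm, not necessarily private, and let $\eps\in(0,1]$ and $\beta\in(0,1/2]$. There is a two-pass $\eps$-pan-private algorithm on $O(b\log(|\Y|/\beta)/\eps^2)$ samples with the following property. Whenever $\P_{x\sim P^b}[g(x)=y^*]\ge7/8$, it outputs $y^*$ with probability at least $1-\beta$.
\end{theorem}
\begin{proof}
Let $\lambda=\eps/3$ and $R=\lceil80\ln(|\Y|/\beta)/\lambda^2\rceil$, and draw a code $h$. On the $r$th block of $b$ samples, run \coin{} with $f_r(u)=\E[h_r(g(u))]$, where the expectation is over the randomness of $g$. Output a sample from $\Dec$. Lemma~\ref{lem:blocks} gives $3\lambda$-pan-privacy. The signs are distributed as in Lemma~\ref{lem:dec}, with $y_r$ the output of $g$ on block $r$, which gives the error bound.
\end{proof}

Taking $|\Y|=2$, every testing problem on a finite universe with non-private sample complexity $b$ has two-pass pan-private sample complexity $O(b/\eps^2)$.

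\subsection{All statistical tasks}
In learning and estimation problems there may be many correct answers, none of which is likely on its own. We handle these problems by reproducing the output distribution of a central algorithm. The cost depends on
$$\ell(M)=\ln\sum_y\max_xM(y\mid x).$$
We always have $\ell(M)\le\ln|\Y|$. If $M$ is $\eps_0$-differentially private, then group privacy also gives $\ell(M)\le\eps_0n$.

\begin{theorem}
\label{thm:tasks}
Let $\eps_0,\eps\in(0,1]$, $\beta\in(0,1/2]$, and $\delta\le\beta^2/(20000n)$. Let $M\colon\X^n\to\Y$ be $(\eps_0,\delta)$-differentially private. There is a two-pass $\eps$-pan-private algorithm on
$$O\left(\Big(n+\frac{\eps_0^2n^2}{\beta^2}\Big)\cdot\frac{\ell(M)+\log(1/\beta)}{\eps^2}\right)$$
samples such that, for every $P$, its output is within total variation distance $\beta$ of the output of $M$ on $n$ samples from $P$.
\end{theorem}

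For pure $M$ and constant $\eps$ and $\beta$, the bound is $O(n^3)$, independently of $|\X|$ and $|\Y|$. Conversely, every pan-private algorithm is centrally private. The two pure models are therefore polynomially equivalent. Applying the theorem to the exponential mechanism gives the remaining two-pass entries of Figure~\ref{fig:comp}.

The proof first makes the output distribution of $M$ nearly independent of the particular sample. The next lemma is a version of a step in~\cite{BGH23}, and we prove it in Appendix~\ref{app:stable}.

\begin{lemma}
\label{lem:stable}
For $b>n$, let $M'\colon\X^b\to\Y$ run $M$ on $n$ elements chosen uniformly without replacement. Let $\mu$ be the output distribution of $M$ on $n$ samples from $P$. Then
$$\E_{x\sim P^b}\tv{M'(x)}{\mu}\le\big(8\eps_0^2n^2/b+4n\delta\big)^{1/2}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tasks}]
Take $b=n+\lceil40000\eps_0^2n^2/\beta^2\rceil$, so that the bound in Lemma~\ref{lem:stable} is at most $\beta/50$. Write $\ell=\ell(M)$ and $\phi(y)=\max_xM(y\mid x)$, and let $L=\lceil e^\ell\ln(3/\beta)\rceil$.

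As shared randomness, draw independent pairs $(y_j,u_j)$ for $j\in[L]$, where $y_j$ has distribution $e^{-\ell}\phi$ and $u_j$ is uniform in $[0,1]$. For a distribution $Q\le\phi$, say that $Q$ \emph{accepts} $j$ if $u_j\le Q(y_j)/\phi(y_j)$. Let $J(Q)$ be the first accepted index, or $L$ if there is none. Both $\mu$ and $M'(x)$ are mixtures of output distributions of $M$, so both are at most $\phi$.

Each index is accepted with probability $e^{-\ell}$, and an accepted $y_j$ has distribution $Q$. Thus $y_{J(\mu)}$ is within total variation distance $(1-e^{-\ell})^L\le\beta/3$ of $\mu$. Moreover, $J(Q)\ne J(Q')$ only if the first index accepted by either distribution is not accepted by both. Hence
$$\P[J(Q)\ne J(Q')]\le\frac{\sum_y|Q(y)-Q'(y)|}{\sum_y\max(Q(y),Q'(y))}\le2\tv{Q}{Q'}.$$
Define $g(x)=J(M'(x))$. Over the shared randomness and $x\sim P^b$, we have $\P[g(x)\ne J(\mu)]\le\beta/25$. By Markov's inequality, except with probability $8\beta/25<\beta/3$, the shared randomness satisfies $\P_x[g(x)=J(\mu)]\ge7/8$.

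Apply Theorem~\ref{thm:test} to $g$, with output set $[L]$ and failure probability $\beta/3$. If it returns $j$, output $y_j$. The algorithm is pan-private for every fixed value of the shared randomness. The three errors sum to at most $\beta$, and $\log L=O(\ell+\log(1/\beta))$ gives the sample bound.
\end{proof}

\subsection{Efficient algorithms}
\label{sec:efficient}
The table in \coin{} is exponentially large, but our arguments use only Definition~\ref{def:hidden} and the mean of the output. We can therefore substitute smaller coins.

\begin{theorem}
\label{thm:efficient}
For $\eps\in(0,1]$, there are $\eps$-pan-private algorithms that succeed with probability $2/3$ at the following tasks.
\begin{enumerate}
\item Test whether $P$ is uniform on $[k]$ or $\alpha$-far from uniform in total variation distance, using two passes and $O(\sqrt k/(\alpha^2\eps^2))$ samples. The algorithm stores $O(k/\eps^2)$ real numbers and does $O(1)$ arithmetic operations per element read.
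\item Recover $s\in\F_2^d$ from examples $(a,\langle a,s\rangle)$ with $a$ uniform, using $2(d+1)$ passes, $O(d^2\log(2d)/\eps^2)$ samples, and polynomial time.
\end{enumerate}
\end{theorem}

The second part uses a coin for polynomials. Here each stream element supplies some of the input bits.

\begin{lemma}
\label{lem:poly}
Let $F$ be a polynomial of degree at most $D$ in $N$ variables over $\F_2$. There is a $\lambda$-hidden coin with mean $\theta(-1)^{F(x)}$ that makes $2(D+1)$ passes, stores $O(N\log(D+2))$ bits, and evaluates $F$ at $D+1$ points over an extension field.
\end{lemma}
\begin{proof}
Let $\F$ be the smallest field of characteristic two with distinct nonzero elements $a_0,\dots,a_D$. By interpolation, there are $c_j\in\F$ with $F(x)=\sum_jc_jF(x+a_j\tau)$ for all $x,\tau\in\F^N$. Fix an $\F_2$-linear map $\varphi\colon\F\to\F_2$ with $\varphi(1)=1$.

The state is a vector $W$, initially a uniform $\tau\in\F^N$, and an independent sign $z$, initially with mean $\theta$. For each $j$, multiply $W$ by $a_j$ and use one pass to add $x$ to it. Multiply $z$ by $(-1)^{\varphi(c_jF(W))}$. Then use another pass to subtract $x$ from $W$, and divide $W$ by $a_j$. At the end, output $z$, which has been multiplied by $(-1)^{F(x)}$ in total. For fixed $x$, every operation permutes the state space. The density of the state with respect to uniform thus remains in $[1-\theta,1+\theta]$.
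\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
In both parts we set $\lambda=\eps/2$, so $\theta\ge\eps/5$. We sum the signs within each group of blocks and add Laplace noise of scale $4/\eps$ to each sum. Lemma~\ref{lem:blocks} then gives $\eps$-pan-privacy.

\underline{Uniformity}: Use blocks of size $b=\lceil C\sqrt k/\alpha^2\rceil$ for a large constant $C$. Let $\Pi=\binom b2$ and $w=\Pi\alpha^2/k$, and let $Z$ be the number of pairs of equal elements in a block.

The coin stores a Gaussian $a\sim\mathcal N(0,1/w^2)$ and angles $W_1,\dots,W_k,V$ modulo $2\pi$. Initially these are independent, the $W_j$ are uniform, and $V$ has density $(1+\theta\cos v)/(2\pi)$. On reading $j$ in the first pass, it sets $V\gets V-W_j$ and then $W_j\gets W_j+a$. On reading $j$ in the second pass, it sets $V\gets V+W_j$. Given $a$ and the stream, each update is a measure-preserving bijection of the torus, so this is a $\lambda$-hidden coin.

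If $j$ occurs $N_j$ times, the total change in $V$ is $a\sum_j\big(N_j^2-\binom{N_j}2\big)=a(Z+b)$. The coin outputs a sign with mean $\cos(V-a(b+\Pi/k))$. Given the block, its mean is
$$\frac\theta2\,\E_a\cos\big(a(Z-\Pi/k)\big)=\frac\theta2\exp\Big(-\frac{(Z-\Pi/k)^2}{2w^2}\Big).$$
Appendix~\ref{app:coll} shows that the exponential has expectation at least $0.9$ if $P$ is uniform and at most $0.25$ if $P$ is $\alpha$-far. By Chebyshev's inequality, the noisy sum over $O(1/\eps^2)$ blocks distinguishes these cases.

\underline{Parity}: Use blocks of $d$ examples. Let $A$ be the matrix whose rows are the vectors $a$ in a block. Let $F_j$ be the determinant of $A$ with column $j$ replaced by the labels. This is a polynomial of degree $d$ that can be evaluated efficiently over any field. On correctly labeled examples, $F_j=s_j\det A$, and $\det A=1$ with probability greater than $1/4$. The coin of Lemma~\ref{lem:poly} therefore has mean $\theta$ if $s_j=0$ and mean at most $\theta/2$ if $s_j=1$. Give each $j$ its own group of $O(\log(2d)/\eps^2)$ blocks. By Hoeffding's inequality and the Laplace tail bound, thresholding its noisy sum recovers $s_j$ except with probability $1/(3d)$.
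\end{proof}

Lemma~\ref{lem:poly} also shrinks the state of \psim. Encode the stream in $N=n\lceil\log_2|\X|\rceil$ bits. Given $f$, store a uniform threshold $u\in[-1,1]$, and let $F$ be the multilinear polynomial for the indicator of $u>f(x)$. Then $\E_u(-1)^{F(x)}=f(x)$. The table can thus be replaced by $O(N\log(N+2))$ bits and one real number, at the cost of a factor $N+1$ in the number of passes.

\section{Lower Bound}
\label{sec:lb}
For a one-bit mechanism, Theorem~\ref{thm:sim} with $\eta=\eps$ gives $2\eps$-pan-privacy in $O(1/\eps^2)$ passes. We now show that this is optimal.

\begin{theorem}
\label{thm:lb}
Fix $C\ge1$. For all sufficiently small $\eps$, there is an $\eps$-differentially private mechanism $M\colon\{0,1\}^n\to\{0,1\}$, with $n=\lceil100/\eps\rceil$, such that the following holds. Any $C\eps$-pan-private algorithm whose output is within total variation distance $1/3$ of $M(x)$ on every $x$ makes $\Omega_C(1/\eps^2)$ passes.
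\end{theorem}

The mechanism will test whether the stream is close to a linear code. The main step is to show that private states cannot quickly distinguish a noisy codeword from a uniform string. Write $x^{\oplus i}$ for $x$ with bit $i$ flipped. A distribution on $\{0,1\}^n$ is \emph{$k$-wise independent} if every $k$ coordinates are jointly uniform.

\begin{lemma}
\label{lem:fool}
Let $\eps\le1$ and $1\le m\le n/4$. Let $\nu$ be a $4m$-wise independent distribution on $\{0,1\}^n$ with $\nu(x^{\oplus i})\le9\nu(x)$ for all $x$ and $i$. Suppose that every state $S_t$ of a $p$-pass algorithm is $\eps$-differentially private. Then its output distributions for $x\sim\nu$ and for uniform $x$ have total variation distance at most
$$e^{3\eps n/2}\cdot\frac nm\cdot\eps\sqrt p.$$
\end{lemma}

We first sketch the argument. We compare the distribution of the state with a low-degree approximation of it, which has the same average under $\nu$ as under the uniform distribution. Each step adds some approximation error. Summing these errors with the triangle inequality would give a bound linear in $p$. We instead track their $\chi^2$-divergence. Privacy on \emph{neighboring} streams forces each new error to be almost uncorrelated with the accumulated error, unless the step also destroys some of the accumulated error.

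\begin{proof}
We write the proof for discrete states. For general state spaces, replace probabilities by densities with respect to the measures $\mu_t$ below.

Let $\psi_t(x)$ be the distribution of $S_t$ on stream $x$, viewed as a vector with entries $\psi_t(x,s)$. Let $\mu_t$ be its average over uniform $x$, and discard states with $\mu_t(s)=0$. Set $B=e^{\eps n}$ and $\|v\|_t^2=\sum_sv(s)^2/\mu_t(s)$. Group privacy gives $\mu_t/B\le\psi_t(x)\le B\mu_t$. Privacy also gives $|\psi_t(x,s)-\psi_t(x^{\oplus i},s)|\le\eps B\mu_t(s)$. Therefore
\begin{equation}
\label{eq:basic}
\|\psi_t(x)\|_t^2\le B\qquad\text{and}\qquad\|\psi_t(x)-\psi_t(x^{\oplus i})\|_t\le B\eps.
\end{equation}

\underline{The approximation}: Expand $\psi_t(x)=\sum_{I\subseteq[n]}\hat\psi_t(I)\chi_I(x)$, where $\chi_I(x)=(-1)^{\sum_{j\in I}x_j}$. Square the second bound in (\ref{eq:basic}), average over uniform $x$, and sum over $i$. Parseval's identity gives $4\sum_I|I|\,\|\hat\psi_t(I)\|_t^2\le nB^2\eps^2$, so
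\begin{equation}
\label{eq:tail}
\sum_{|I|\ge m}\|\hat\psi_t(I)\|_t^2\le\frac{nB^2\eps^2}{4m}.
\end{equation}
Let $\gamma(j)$ equal $1$ for $j\le m$, equal $2-j/m$ for $m\le j\le2m$, and equal $0$ for $j\ge2m$. Define
$$q_t(x)=\sum_I\gamma(|I|)\,\hat\psi_t(I)\chi_I(x).$$
The entries of $q_t(x)$ may be negative. They sum to $1$, since the entries of $\hat\psi_t(I)$ sum to $0$ for $I\ne\emptyset$.

Polynomials of degree at most $4m$ have the same mean under $\nu$ as under the uniform distribution. Thus $\E_\nu q_t(x)=\mu_t$. Using Parseval's identity, $0\le\gamma\le1$, and (\ref{eq:basic}), we also get
\begin{equation}
\label{eq:q}
\E_\nu\|q_t(x)\|_t^2\le B\qquad\text{and}\qquad\E_\nu\|q_t(x)-q_t(x^{\oplus i})\|_t^2\le B^2\eps^2.
\end{equation}

\underline{The error in one step}: Fix a step $t$ that reads coordinate $i$, and write $b=x_i$ and $x'=x^{\oplus i}$. There are transition matrices $K_0,K_1$ with $\psi_t(x)=K_b\psi_{t-1}(x)$. Separating coordinate $i$, write
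$$\psi_{t-1}(x)=\sum_{I\not\ni i}\chi_I(x)a_I(b),\qquad a_I(b)=\hat\psi_{t-1}(I)+(-1)^b\,\hat\psi_{t-1}(I\cup\{i\}).$$
Let $\gamma_I^\pm=\frac12\big(\gamma(|I|)\pm\gamma(|I|+1)\big)$. Applying the cutoff $\gamma$ to $\psi_{t-1}$ and to $\psi_t$ gives
\begin{align*}
q_{t-1}(x)&=\sum_{I\not\ni i}\chi_I(x)\big(\gamma_I^+a_I(b)+\gamma_I^-a_I(1-b)\big),\\
q_t(x)&=\sum_{I\not\ni i}\chi_I(x)\big(\gamma_I^+K_ba_I(b)+\gamma_I^-K_{1-b}a_I(1-b)\big).
\end{align*}
Hence
\begin{equation}
\label{eq:comm}
q_t(x)-K_bq_{t-1}(x)=(K_{1-b}-K_b)\,w(x),\qquad w(x)=\sum_{I\not\ni i}\gamma_I^-\chi_I(x)a_I(1-b).
\end{equation}
Here $\gamma_I^-=1/(2m)$ if $m\le|I|<2m$, and $\gamma_I^-=0$ otherwise. Thus $w$ has degree at most $2m$ and involves only coefficients of degree at least $m$. By $4m$-wise independence and (\ref{eq:tail}),
\begin{equation}
\label{eq:w}
W^2:=B\,\E_\nu\|w(x)\|_{t-1}^2\le\frac{nB^3\eps^2}{16m^3}.
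\end{equation}

\underline{The potential}: Define $r_t(x,s)=q_t(x,s)/\psi_t(x,s)$ and
$$\Phi_t=\E_\nu\sum_s\psi_t(x,s)\,r_t(x,s)^2.$$
The initial state does not depend on $x$, so $\Phi_0=1$. Let
$$G(x)^2=\sum_{s,s'}\psi_{t-1}(x,s)\,K_b(s'\mid s)\,\big(r_t(x,s')-r_{t-1}(x,s)\big)^2,\qquad\bar G^2=\E_\nu G(x)^2.$$
This is the mean squared change in $r$ during step $t$ of a run on $x$. Apply the identity $u^2-v^2=2u(u-v)-(u-v)^2$ with $u=r_t(x,S_t)$ and $v=r_{t-1}(x,S_{t-1})$. On stream $x$, the mean of $u(u-v)$ is $\langle r_t(x,\cdot),\,q_t(x)-K_bq_{t-1}(x)\rangle$. By (\ref{eq:comm}),
\begin{equation}
\label{eq:step}
\Phi_t-\Phi_{t-1}=2\,\E_\nu\big[E_{1-b}(x)-E_b(x)\big]-\bar G^2,
\end{equation}
where for $c\in\{0,1\}$ we define
$$E_c(x)=\sum_{s,s'}w(x,s)\,K_c(s'\mid s)\,\big(r_t(x,s')-r_{t-1}(x,s)\big).$$
The terms containing $r_{t-1}$ cancel in $E_{1-b}-E_b$, because $\sum_{s'}K_c(s'\mid s)=1$.

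\underline{Bounding the increase}: Cauchy--Schwarz with weights $\psi_{t-1}(x,s)K_b(s'\mid s)$ gives
$$|E_b(x)|\le\sqrt B\,\|w(x)\|_{t-1}\,G(x).$$
For $E_{1-b}$ we use the weights $\psi_{t-1}(x',s)K_{1-b}(s'\mid s)$, which describe a run on the neighbor $x'$. Replacing $r(x,\cdot)$ by $r(x',\cdot)$ with the triangle inequality gives
$$|E_{1-b}(x)|\le\sqrt B\,\|w(x)\|_{t-1}\,\big(G(x')+\Delta_t(x)+\Delta_{t-1}(x)\big),$$
where $\Delta_\tau(x)^2=\sum_s\psi_\tau(x',s)\big(r_\tau(x,s)-r_\tau(x',s)\big)^2$.

Our assumption on $\nu$ gives $\E_\nu G(x')^2\le9\bar G^2$. To bound $\Delta_\tau$, write
$$r_\tau(x,s)-r_\tau(x',s)=\frac{1}{\psi_\tau(x',s)}\left[q_\tau(x,s)-q_\tau(x',s)+q_\tau(x,s)\Big(\frac{\psi_\tau(x',s)}{\psi_\tau(x,s)}-1\Big)\right].$$
By privacy, the factor in parentheses has absolute value at most $e^\eps-1\le2\eps$. Therefore
$$\Delta_\tau(x)\le\sqrt B\,\big(\|q_\tau(x)-q_\tau(x')\|_\tau+2\eps\|q_\tau(x)\|_\tau\big),$$
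and (\ref{eq:q}) gives $(\E_\nu\Delta_\tau^2)^{1/2}\le3B^{3/2}\eps$. Substituting into (\ref{eq:step}) and applying Cauchy--Schwarz over $\nu$,
\begin{align*}
\Phi_t-\Phi_{t-1}&\le2W\big(4\bar G+6B^{3/2}\eps\big)-\bar G^2\\
&\le16W^2+12B^{3/2}\eps W\\
&\le B^3\eps^2\Big(\frac n{m^3}+\frac{3\sqrt n}{m^{3/2}}\Big)\le\frac{4B^3\eps^2n}{m^2}.
\end{align*}
The second inequality maximizes over $\bar G$, and the third uses (\ref{eq:w}).

\underline{Conclusion}: Summing over all steps gives $\Phi_{pn}-1\le4pB^3\eps^2(n/m)^2$. Since $q_t(x)$ and $\psi_t(x)$ both sum to $1$, Cauchy--Schwarz and convexity give
$$\Phi_t-1=\E_\nu\sum_s\frac{(q_t(x,s)-\psi_t(x,s))^2}{\psi_t(x,s)}\ge\big(\E_\nu\|q_t(x)-\psi_t(x)\|_1\big)^2\ge\|\mu_t-\E_\nu\psi_t(x)\|_1^2.$$
At $t=pn$, the right side is four times the squared total variation distance between the two distributions of the final state. The output is a post-processing of that state.
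\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $m=\lfloor n/400\rfloor$. For large $n$,
$$\sum_{j<4m}\binom nj\le2^{0.081n}<2^{\lfloor n/10\rfloor}.$$
We can therefore greedily choose $n$ columns in $\F_2^{\lfloor n/10\rfloor}$ so that every $4m$ of them are linearly independent. Let $\mathcal C$ be the row space of the resulting matrix. Then $|\mathcal C|\le2^{n/10}$, and a uniform element of $\mathcal C$ is $4m$-wise independent. Let $\nu$ be the distribution of such an element with each bit flipped independently with probability $1/10$. This $\nu$ satisfies both assumptions of Lemma~\ref{lem:fool}.

Let $\mathrm{dist}(x,\mathcal C)$ denote Hamming distance to the code, and define
$$M(1\mid x)=\frac1{1+\exp\big(\eps(\mathrm{dist}(x,\mathcal C)-n/5)\big)}.$$
The distance changes by at most $1$ between neighbors, so $M$ is $\eps$-differentially private. Under $\nu$, the distance is at most $0.15n$ with probability $1-o(1)$. For uniform $x$, Hoeffding's inequality and a union bound show that it is at least $0.25n$ except with probability $2^{n/10}e^{-n/8}=o(1)$. Since $0.05\eps n\ge5$, the probabilities that $M$ outputs $1$ in the two cases differ by at least $0.9$ for small $\eps$.

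For any algorithm as in the theorem, these probabilities differ by at least $0.9-2/3>1/5$. Apply Lemma~\ref{lem:fool} with privacy parameter $C\eps$. Using $\eps n\le101$ and $n/m\le800$, we get $1/5\le800\,e^{152C}C\eps\sqrt p$. Hence $p=\Omega_C(1/\eps^2)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:dec}}
\label{app:dec}
Fix $y\ne y^*$. The probability $\Dec(y\mid h,z)$ is at most $1$, and it is at most the ratio of the weights of $y$ and $y^*$. It is therefore at most the square root of that ratio:
$$\Dec(y\mid h,z)\le\prod_{r=1}^R\exp\Big(\frac\lambda4z_r\big(h_r(y)-h_r(y^*)\big)\Big).$$
The factors are independent. With probability $1/2$ we have $h_r(y)=h_r(y^*)$, and factor $r$ equals $1$. Otherwise it equals $\exp(-\frac\lambda2z_rh_r(y^*))$, and in this case the sign $z_rh_r(y^*)$ has conditional mean
$$\theta\big(\P[y_r=y^*]-\P[y_r=y]\big)\ge3\theta/4.$$
Let $v=\sinh^2(\lambda/2)$, which lies in $[\lambda^2/4,1]$. The conditional mean of the factor is at most
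$$\cosh(\lambda/2)-\tfrac34\theta\sinh(\lambda/2)=\frac{1+v/4}{\sqrt{1+v}}\le1-\frac v{10},$$
where the last inequality can be checked by squaring. Each factor thus has mean at most $1-v/20\le e^{-\lambda^2/80}$. Summing over $y\ne y^*$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:stable}}
\label{app:stable}
We use amplification by subsampling~\cite{BBG18}: running an $(\eps_0,\delta)$-differentially private mechanism on $n$ of $b$ elements, chosen without replacement, is $\big(\ln(1+\frac nb(e^{\eps_0}-1)),\frac nb\delta\big)$-differentially private. Thus $M'$ is $(\eps',\delta')$-differentially private for $\eps'=2\eps_0n/b\le2$ and $\delta'=\delta n/b$.

Let $Q$ and $Q'$ be the output distributions of $M'$ on two neighbors. At any $y$ with $Q(y)\ge Q'(y)$,
$$\big(\sqrt{Q(y)}-\sqrt{Q'(y)}\big)^2\le2\big(Q(y)-e^{\eps'}Q'(y)\big)_++2\big(e^{\eps'/2}-1\big)^2Q'(y).$$
The symmetric bound holds at the other points. Summing over $y$ and using $e^{\eps'/2}-1\le\eps'$ gives $\|\sqrt Q-\sqrt{Q'}\|_2^2\le4\delta'+2\eps'^2$.

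The Efron--Stein inequality states that $\Var F(x)\le\frac12\sum_i\E(F(x)-F(x^{(i)}))^2$ when $x$ has independent coordinates and $x^{(i)}$ resamples coordinate $i$. Apply it to $F(x)=\sqrt{M'(y\mid x)}$ and sum over $y$. For independent $x,\bar x\sim P^b$, we get
$$\E\big\|\sqrt{M'(x)}-\sqrt{M'(\bar x)}\big\|_2^2\le b(4\delta'+2\eps'^2)=4n\delta+8\eps_0^2n^2/b.$$
Finally, Cauchy--Schwarz gives $\tv{Q}{Q'}\le\|\sqrt Q-\sqrt{Q'}\|_2$ for any two distributions, and $\mu=\E M'(\bar x)$. The claim follows by Jensen's inequality. \qed

\section{Collision Bounds for Theorem~\ref{thm:efficient}}
\label{app:coll}
We include the standard variance calculation for the collision statistic (see~\cite{DGPP19}). Write $\|P\|_2^2=(1+\Delta)/k$. Then $\Delta=0$ if $P$ is uniform, and $\Delta\ge4\alpha^2$ if $P$ is $\alpha$-far from uniform. We have $\E Z=\Pi(1+\Delta)/k$.

The collision indicators of disjoint pairs are independent. Those of two pairs sharing one index have covariance
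$$\Var_{j\sim P}(P_j)\le\sum_jP_j(P_j-1/k)^2\le\frac{\Delta}{k^2}+\Big(\frac\Delta k\Big)^{3/2}.$$
Therefore
$$\Var Z\le\frac{\Pi(1+\Delta)}k+b^3\Big(\frac\Delta{k^2}+\frac{\Delta^{3/2}}{k^{3/2}}\Big).$$

\underline{Case 1}: $P$ is uniform. Using $e^{-u}\ge1-u$, the expectation of $\exp(-(Z-\Pi/k)^2/(2w^2))$ is at least $1-k/(2\Pi\alpha^4)$. This is at least $0.9$ for large $C$.

\underline{Case 2}: $P$ is $\alpha$-far from uniform. Then $\E Z-\Pi/k=\Pi\Delta/k\ge4w$, and
$$\frac{\Var Z}{(\Pi\Delta/k)^2}=O\Big(\frac{k(1+\Delta)}{b^2\Delta^2}+\frac1{b\Delta}+\frac{\sqrt k}{b\sqrt\Delta}\Big)=O(1/C).$$
For large $C$, Chebyshev's inequality gives $Z-\Pi/k\ge2w$ with probability at least $0.9$. The expectation of the exponential is then at most $0.1+e^{-2}<0.25$. \qed

\end{document}
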